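\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Attainable Cram\'er--Rao Bound for Quantum Outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coherence distillation and density matrix exponentiation are instances of one problem: given $n$ copies of an unknown state $\rho$, produce a state, or apply a channel, that depends smoothly on $\rho$.

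We prove that $n$ times the minimax error converges, and we express the limit through a single-copy semidefinite program. The result covers every target of constant Kraus rank on the full state space, and every extreme target on a faithful or homogeneous model. It follows that Marvian's bound for coherence distillation is attained by periodic clocks of any dimension, and that it can fail to be tight for aperiodic ones. We also obtain the exact leading constant in the sample complexity of density matrix exponentiation, for every time and every dimension.
\end{abstract}

\smallskip
\noindent 2020 {\sl Mathematics Subject Classification.} Primary 81P45, 62B10; Secondary 81P47, 47A60.

\noindent {\sl Key words and phrases.} Cram\'er--Rao bound, quantum Fisher information, programmable processors, coherence distillation, density matrix exponentiation.

\section{Introduction}

Suppose that $n$ independent samples are drawn from a distribution $p_\theta$ with Fisher information $I(\theta)$, and that a smooth function $g(\theta)$ has to be estimated. Under the usual regularity assumptions the Cram\'er--Rao bound is asymptotically attained, so that the minimax quadratic risk $r_n$ satisfies
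\begin{equation}\label{classical}
\lim_{n\to\infty} n\, r_n=\max_\theta\ \nabla g(\theta)^T I(\theta)^{-1}\nabla g(\theta).
\end{equation}
When the samples are quantum and the estimate is still a vector of numbers, the corresponding role is played by Holevo's bound \cite{Holevo}.

In many tasks, however, the output is quantum too. One receives $n$ copies of an unknown state $\rho$ from a model $\cM$, and has to prepare a state, or to apply a channel, $J(\rho)$. Write $\Lambda(\rho^{\otimes n})$ for the channel realized by a device $\Lambda$. The minimax error is then
\begin{equation}\label{eps}
\eps_n:=\inf_\Lambda\ \max_{\rho\in\cM}\ \frac12\,\|\Lambda(\rho^{\otimes n})-J(\rho)\|_\diamond .
\end{equation}
Li, Theil, Harrow and Chuang \cite{LTHC1} call such tasks coherent quantum inference. Their list of open problems includes the extension of the theory to channel-valued outputs, and sharp rates for density matrix exponentiation.

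We shall prove the following analogue of (\ref{classical}):
\begin{equation}\label{mainintro}
\lim_{n\to\infty} n\,\eps_n=\max_{\rho\in\cM}\kappa(\rho).
\end{equation}
Here $\kappa(\rho)$ is the value of a semidefinite program whose data are the covariance of $\rho$, the channel $J(\rho)$ and the derivative of $J$ along the model. If $\cM$ is the whole state space, (\ref{mainintro}) holds for every smooth $J$ of constant Kraus rank. If the channels $J(\rho)$ are extreme, as pure states and unitaries are, it also holds for every smooth model of faithful states and for every homogeneous problem. For a faithful model $\rho_\theta$ and a pure target $\psi_\theta$ one has
\begin{equation}\label{FQ}
\kappa=\Tr(F^{-1}Q),\qquad
F_{jk}=\Tr(\partial_j\rho\,\rho^{-1}\partial_k\rho),\qquad
Q_{jk}=\langle\partial_j\psi,(I-|\psi\rangle\langle\psi|)\partial_k\psi\rangle .
\end{equation}
Thus the right logarithmic derivative (RLD) Fisher information $F$, whose Cram\'er--Rao bound is in general unattainable by measurements, gives the exact answer when the output is a pure state.

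Our first application is to the distillation of coherence. Let $\delta_n$ be the least infidelity with which $\rho^{\otimes n}$ can be turned into a pure state $\psi$ by a channel commuting with the time evolutions generated by $H$ and $H'$. Marvian \cite{Marvian} bounded $\delta_n$ from below in terms of the purity of coherence ${\rm P}_H(\rho)$, and asked, already for qubits, whether the bound can be reached. Yadavalli and Marvian \cite{YM} treated bosonic coherent thermal states. Kazi and Marvian \cite{KM1} gave a positive answer for qubits, by Schur--Weyl duality. We prove that for all periodic clocks, in any dimension and of any rank, the bound is the exact limit:
\begin{equation}\label{marvian}
\lim_{n\to\infty} n\,\delta_n=\frac{\Var_\psi(H')}{{\rm P}_H(\rho)} .
\end{equation}
We also compute the limit for aperiodic clocks, where (\ref{marvian}) can fail, and for all compact Lie groups. The complementary problem of conversion at a linear rate with vanishing error has been solved by Yamaguchi and Tajima \cite{YT} (see also \cite{KM2}).

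The second application is to density matrix exponentiation, where $\rho$ is any state on ${\mathbb C}^d$ and the target is the unitary $e^{-it\rho}$. The partial swap protocol of Lloyd, Mohseni and Rebentrost \cite{LMR} has error $O(t^2/n)$, and Kimmel {\sl et al.} \cite{Kimmel} proved that this order is optimal. Go {\sl et al.} \cite{Go} placed the leading constant between $0.032\,t^2$ and $4t^2$. Recently Senge \cite{Senge} lowered the upper bound to $t^2$, and showed that this is sharp as $t\to0$. We determine $c_d(t):=\lim n\eps_n$ for all $t$ and $d$. In particular
\begin{equation}\label{dmeintro}
c_d(t)=\begin{cases}
4(d-1)^2\sin^2\dfrac{t}{2(d-1)}, & 0<t\le \dfrac9{10},\\[10pt]
\Bigl(1-\dfrac1{d^2}\Bigr)t^2, & t\ge6 .
\end{cases}
\end{equation}
One always has $c_d(t)<t^2$, so the partial swap protocol is not asymptotically optimal for any fixed $t>0$ and $d$.

Throughout, the model and the target are fixed while $n\to\infty$. We count copies and make no claim about the number of gates.

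The paper is organized as follows.

Sections \ref{channels} and \ref{rld} collect what we need about channels, processors and the RLD scalar product.

The proof of (\ref{mainintro}) occupies Sections \ref{kappa}--\ref{main}. In Section \ref{kappa} we define and study $\kappa$. In Section \ref{upper} we construct asymptotically optimal processors by evaluating Kraus operators at noncommuting empirical means. In Section \ref{lower} we prove the matching Cram\'er--Rao inequality. Section \ref{main} puts the two bounds together.

In Section \ref{pure} we derive (\ref{FQ}) and (\ref{marvian}). In Section \ref{dme} we treat unitary targets and prove (\ref{dmeintro}).

\section{Channels and programmable processors}\label{channels}

For the standard facts in this section see \cite{Watrous}. All Hilbert spaces are finite dimensional, and scalar products are linear in the second argument. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Inverses of positive semidefinite operators are taken on their supports.

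Fix an input space ${\cal H}$ and an output space ${\cal K}$, and let ${\cal E}$ be the Hilbert--Schmidt space of operators ${\cal H}\to{\cal K}$. We identify a linear map $B({\cal H})\to B({\cal K})$ with its Choi operator in $B({\cal E})$, so that $|K\rangle\langle L|$ is the map $\sigma\mapsto K\sigma L^\dag$. Define the linear map $\tau:B({\cal E})\to B({\cal H})$ by $\tau(|K\rangle\langle L|)=L^\dag K$. Then $J$ is a channel if and only if $J\ge0$ and $\tau(J)=I$. States are the channels with ${\cal H}={\mathbb C}$, and for them the diamond norm is the trace norm.

For $S\in B({\cal H})$ let $R_S\in B({\cal E})$ be the right multiplication by $S$. One has
$$
\tau(R_SZ)=\tau(Z)S,\qquad \tau(ZR_S)=S\tau(Z).
$$
Moreover $\|Z\|_\diamond=\|\tau(Z)\|$ for $Z\ge0$, and $\|R_SJ\|_\diamond,\|JR_S\|_\diamond\le\|S\|$ for a channel $J$.

Given a channel $J$, we always denote by $P$ the projection onto $\ker J$. Let ${\cal C}_r$ be the set of channels of rank $r$. On the manifold of positive operators of rank $r$, the map $\tau$ is a submersion at each $J\in{\cal C}_r$, because it sends the tangent vector $R_SJ+JR_S$, with $S=S^\dag$, to $2S$. Hence ${\cal C}_r$ is an embedded submanifold, with complexified tangent space
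$$
{\cal T}_J=\{Z\in B({\cal E})\mid PZP=0,\ \tau(Z)=0\}.
$$
In this notation Choi's criterion reads as follows.

\begin{theorem}\label{choi} (Theorem 5 in \cite{Choi})
A channel $J$ is an extreme point of the set of channels if and only if the linear map $Z\mapsto(PZ,\,ZP,\,\tau(Z))$ is injective on $B({\cal E})$.
\end{theorem}

In particular, channels of rank one are extreme.

Let $M_d$ be the algebra of $d\times d$ complex matrices and $M_d^0$ its traceless subspace. Let ${\cal A}$ be the affine space of self-adjoint matrices of trace one, and ${\cal S}_d\subset{\cal A}$ the set of states.

\begin{definition}
Let $\cN\subset{\cal A}$ be a smooth embedded submanifold. A {\sl model} is a nonempty compact set $\cM\subset\cN\cap{\cal S}_d$ which is the closure of its interior in $\cN$. A {\sl target} is a smooth map $J:\cN\to{\cal C}_r$, for some $r$.

The model is {\sl full} if $\cN$ is open in ${\cal A}$; an example is $\cM={\cal S}_d$. The target is {\sl extreme} if $J(\rho)$ is extreme for all $\rho\in\cM$. The problem is {\sl homogeneous} if a compact Lie group acts unitarily on ${\mathbb C}^d,{\cal H},{\cal K}$, the set $\cM=\cN$ is an orbit, and $J$ is equivariant.
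\end{definition}

We denote by $T_\rho\subset M_d^0$ the complexified tangent space of $\cN$ at $\rho$, and we extend the differential $dJ_\rho$ to it by complex linearity.

\begin{definition} (see \cite{NC})
A {\sl processor} on $n$ copies is a channel ${\cal P}:B({\cal H})\otimes M_d^{\otimes n}\to B({\cal K})$. We describe it by the map $\Lambda$ sending $\omega\in M_d^{\otimes n}$ to the Choi operator of ${\cal P}(\,\cdot\otimes\omega)$.
\end{definition}

The map $\Lambda$ is completely positive, and $\tau(\Lambda(\omega))=\Tr(\omega)I$. The infimum in (\ref{eps}) is over all processors. These include the protocols that consume the copies sequentially and adaptively.

\section{Covariance and RLD Fisher information}\label{rld}

For a state $\rho$ set $\Cov_\rho(A,B):=\Tr(\rho AB)-\Tr(\rho A)\Tr(\rho B)$ and $\Var_\rho(A):=\Cov_\rho(A^\dag,A)$. Fix a Hilbert--Schmidt orthonormal basis $\{X_a\}$ of $M_d^0$ made of self-adjoint matrices.

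\begin{definition}
For $\rho\in{\cal S}_d$, the RLD scalar product on $\rho M_d$ and the {\sl RLD space} are
$$
\langle Y,Y'\rangle_\rho:=\Tr(Y^\dag\rho^{-1}Y'),\qquad \cR_\rho:=\rho M_d\cap M_d^0 .
$$
\end{definition}

For faithful $\rho$ one has $\cR_\rho=M_d^0$, and the real part of $\langle\cdot,\cdot\rangle_\rho$ on self-adjoint matrices is the largest monotone metric (see \cite{Petz}). We shall need the imaginary part as well. The RLD product is dual to the covariance in the following sense.

\begin{lemma}\label{dual}
If $\{Y_\alpha\}$ is an orthonormal basis of $\cR_\rho$ and $A,B$ are self-adjoint, then
$$
\sum_\alpha\Tr(AY_\alpha)\,\overline{\Tr(BY_\alpha)}=\Cov_\rho(B,A).
$$
\end{lemma}

\begin{proof}
Let $A_0=A-\Tr(\rho A)I$. Then $\rho A_0\in\cR_\rho$, and $\Tr(AY)=\langle\rho A_0,Y\rangle_\rho$ for $Y\in\cR_\rho$. By Parseval's identity the sum equals $\langle\rho A_0,\rho B_0\rangle_\rho=\Tr(A_0\rho B_0)$.
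\end{proof}

\section{The function $\kappa$ and its properties}\label{kappa}

The unavoidable part of the error will turn out to be the weight that a processor puts on $\ker J$. We first compute what such a weight costs in diamond norm.

\begin{definition}
For a channel $J$ and an operator $N=PNP\ge0$ set
$$
\nu_J(N):=\inf\Bigl\{\tfrac12\|\Delta\|_\diamond\ \Big|\ \Delta=\Delta^\dag,\ \tau(\Delta)=0,\ P\Delta P\ge N\Bigr\}.
$$
\end{definition}

\begin{proposition}\label{nu}
If $N=\sum_\beta P|L_\beta\rangle\langle L_\beta|P$, then
$$
\nu_J(N)=\max_\sigma\sum_\beta\ \min_{K\in\ran J}\Tr\bigl(\sigma(L_\beta-K)^\dag(L_\beta-K)\bigr),
$$
where $\sigma$ runs over the states on ${\cal H}$.
\end{proposition}

\begin{proof}
Given $K_\beta\in\ran J$, put
$$
Z=\sum_\beta|L_\beta-K_\beta\rangle\langle L_\beta-K_\beta|,\qquad S=\tau(Z),\qquad \Delta=Z-\tfrac12(R_SJ+JR_S).
$$
Then $\tau(\Delta)=0$, $P\Delta P=N$ and $\frac12\|\Delta\|_\diamond\le\|S\|=\max_\sigma\Tr(\sigma S)$. The function $\Tr(\sigma S)$ is convex in $(K_\beta)$ and affine in $\sigma$. The minimax theorem therefore gives the inequality $\le$.

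Conversely, let $\Delta$ be admissible and fix $\sigma$. Let $R=R_{\sqrt\sigma}$, and let $E$ be the projection onto $(R\ran J)^\perp$, so that $ER=ERP$. Applied to a purification of $\sigma$, the map $\Delta\otimes{\rm id}$ gives the traceless self-adjoint operator $R\Delta R$. Hence
$$
\tfrac12\|\Delta\|_\diamond\ge\Tr(ER\Delta RE)\ge\Tr(ERNRE)=\sum_\beta\|ERL_\beta\|_2^2 ,
$$
and $\|ERL_\beta\|_2^2$ is the minimum in the statement.
\end{proof}

\begin{definition}
Let $\rho\in\cN$ and $J=J(\rho)$. An {\sl extension} at $\rho$ is a complex linear map $D:M_d^0\to{\cal T}_J$ such that
$$
D(Y^\dag)=D(Y)^\dag,\qquad D|_{T_\rho}=dJ_\rho .
$$
For $\rho\in\cM$ and an orthonormal basis $\{Y_\alpha\}$ of $\cR_\rho$, set
\begin{equation}\label{N}
N_\rho(D):=\sum_\alpha PD(Y_\alpha)\,J^{-1}D(Y_\alpha)^\dag P,\qquad
\kappa(\rho):=\inf_D\ \nu_J(N_\rho(D)).
\end{equation}
\end{definition}

By (\ref{N}), the map $D\mapsto N_\rho(D)$ is convex for the operator order. By Lemma \ref{dual},
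\begin{equation}\label{Ncov}
N_\rho(D)=\sum_{a,b}\Cov_\rho(X_b,X_a)\,PD(X_a)J^{-1}D(X_b)P .
\end{equation}
Hence $N_\rho(D)$ is jointly continuous in $(\rho,D)$, even where the rank of $\rho$ changes.

\begin{remark}
By Schur complements, $P\Delta P\ge N_\rho(D)$ is a linear matrix inequality in $(D,\Delta)$. So $\kappa(\rho)$ is the value of a semidefinite program. For a full model the only extension is $D=dJ_\rho$. The minimization over $D$ is the counterpart of the minimization over locally unbiased observables in Holevo's bound \cite{Holevo}. The one over $K$ in Proposition \ref{nu} is similar to the minimization over Kraus representations of Fujiwara and Imai \cite{FI}.
\end{remark}

\begin{proposition}\label{select}
The function $\kappa$ is upper semicontinuous on $\cM$. If $c>\max_\cM\kappa$, there are a smooth field of extensions $D_\rho$ on $\cN$ and a continuous self-adjoint field $\Delta_\rho$ on $\cM$ such that, for all $\rho\in\cM$,
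\begin{equation}\label{strict}
\tau(\Delta_\rho)=0,\qquad \tfrac12\|\Delta_\rho\|_\diamond<c,\qquad P\Delta_\rho P-N_\rho(D_\rho)>0\ \hbox{ on }\ker J(\rho).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $c>\kappa(\rho_0)$, and take an admissible pair $(D,\Delta)$ at $\rho_0$ with $\frac12\|\Delta\|_\diamond<c$. Add to $\Delta$ a small positive multiple of $J_*-J(\rho_0)$, where $J_*>0$ is the completely depolarizing channel. Then (\ref{strict}) holds at $\rho_0$.

The extensions form a smooth affine bundle over $\cN$, so $D$ lies on a smooth section. With this section and the constant $\Delta$, conditions (\ref{strict}) hold at all points of $\cM$ near $\rho_0$. This proves upper semicontinuity. The conditions are convex in $(D,\Delta)$, so a partition of unity gives the global fields.
\end{proof}

\begin{proposition}\label{cont}
The function $\kappa$ is continuous on $\cM$ in each of the following cases:
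\begin{itemize}
\item[$(i)$] $\cR_\rho\subset T_\rho$ for all $\rho\in\cM$, as happens for full models and for the model of all pure states;
\item[$(ii)$] the target is extreme and all the states of $\cM$ are faithful;
\item[$(iii)$] the problem is homogeneous.
\end{itemize}
\end{proposition}

\begin{proof}
In case $(iii)$, $\kappa$ is constant by unitary invariance. In the other cases let $\rho_m\to\rho$, and let $(D_m,\Delta_m)$ be admissible at $\rho_m$ and optimal up to $1/m$. The $\Delta_m$ are bounded. If the $D_m$ are bounded too, every limit point is admissible at $\rho$, and lower semicontinuity follows.

In case $(i)$, $N_\rho(D)$ does not depend on $D$, so we may take the $D_m$ from a smooth section. In case $(ii)$, the covariance matrices in (\ref{Ncov}) are uniformly positive definite. Since $PD_m(X_a)P=0$, the bound $N_{\rho_m}(D_m)\le P\Delta_mP$ shows that $PD_m(X_a)$ and its adjoint $D_m(X_a)P$ are bounded. By Theorem \ref{choi}, so is $D_m(X_a)$.
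\end{proof}

\section{Quantization of Kraus operators}\label{upper}

On ${\cal A}$ we use the coordinates $x_a=\Tr(xX_a)$, so that $\partial_a$ is the derivative along $X_a$. Let ${\cal B}$ be the algebra of smooth functions ${\cal A}\to{\mathbb C}$ that are constant outside a compact set. Each $f\in{\cal B}$ has the form $f(x)=\int e^{i\xi\cdot x}d\mu_f(\xi)$, where $|\mu_f|$ has finite moments of all orders.

\begin{definition}
For $f\in{\cal B}$ set
$$
\cQ_n(f):=\int\bigl(e^{i\xi\cdot X/n}\bigr)^{\otimes n}\,d\mu_f(\xi)\in M_d^{\otimes n}.
$$
\end{definition}

This is the Weyl functional calculus \cite{Anderson} of the empirical means $\frac1n\sum_iX_a^{(i)}$. Clearly $\cQ_n(1)=I$ and $\cQ_n(\bar f)=\cQ_n(f)^\dag$, and $\|\cQ_n(f)\|$ is bounded in $n$.

\begin{lemma}\label{weyl}
Let $f,g,f_1,\dots,f_k\in{\cal B}$.
\begin{itemize}
\item[$(i)$] $\|\cQ_n(f)\cQ_n(g)-\cQ_n(fg)\|=O(1/n)$.
\item[$(ii)$] There is a continuous function $e$ such that, uniformly for $\rho\in{\cal S}_d$,
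$$
\Tr\bigl(\rho^{\otimes n}\cQ_n(f_1)\cdots\cQ_n(f_k)\bigr)=f_1(\rho)\cdots f_k(\rho)+\frac{e(\rho)}n+O(n^{-2}).
$$
\item[$(iii)$] If $k=2$ and $f_1(\rho)=f_2(\rho)=0$, then $e(\rho)=\sum_{a,b}\Cov_\rho(X_a,X_b)\,\partial_af_1(\rho)\,\partial_bf_2(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ For self-adjoint $A,B$ one has $\|e^{iA}e^{iB}-e^{i(A+B)}\|\le\frac12\|[A,B]\|$. So the unitaries $e^{i\xi\cdot X/n}e^{i\eta\cdot X/n}$ and $e^{i(\xi+\eta)\cdot X/n}$ differ by $O(|\xi||\eta|/n^2)$, and their $n$-th tensor powers by $O(|\xi||\eta|/n)$. It remains to integrate.

$(ii)$ Let $x$ be the coordinates of $\rho$, and put
$$
A_l=\xi_l\cdot X-(\xi_l\cdot x)I,\qquad s=\sum_l|\xi_l|,\qquad z=\Tr\bigl(\rho\, e^{iA_1/n}\cdots e^{iA_k/n}\bigr).
$$
The trace in the statement is the integral of $e^{i\sum_l\xi_l\cdot x}z^n$ against $\prod_ld\mu_{f_l}(\xi_l)$. The factors in $z$ are unitary and $\Tr(\rho A_l)=0$. Hence Taylor's formula gives, for all $s$ and $n$,
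$$
z-1=O(s^2/n^2),\qquad z=1-\frac q{n^2}+O(s^3/n^3),
$$
where $q=\frac12\sum_l\Tr(\rho A_l^2)+\sum_{l<m}\Tr(\rho A_lA_m)$. Since $|z|\le1$, we have $|z^n-1-n(z-1)|\le n^2|z-1|^2$. Therefore
$$
z^n=1-\frac qn+O\Bigl(\frac{s^3+s^4}{n^2}\Bigr),
$$
and integration gives $(ii)$.

$(iii)$ The terms $\Tr(\rho A_1^2)$ and $\Tr(\rho A_2^2)$ contribute multiples of $f_2(\rho)$ and $f_1(\rho)$. The term $\Tr(\rho A_1A_2)$ gives the stated expression.
\end{proof}

\begin{lemma}\label{kraus}
Let $D_\rho$ be a smooth field of extensions. There are finitely many functions $K_i:{\cal A}\to{\cal E}$, with entries in ${\cal B}$, such that $\sum_iK_i^\dag K_i=I$ on ${\cal A}$ and, at every point of $\cM$,
$$
\sum_i|K_i\rangle\langle K_i|=J,\qquad \sum_iP|\partial_aK_i\rangle\langle\partial_bK_i|P=PD(X_a)J^{-1}D(X_b)P .
$$
\end{lemma}

\begin{proof}
Let $\pi$ and $\pi'$ be smooth retractions of tubular neighbourhoods onto $\cN$ and ${\cal C}_r$. On an open set $O\supset\cM$ of ${\cal A}$ define
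$$
\tilde J(x):=\pi'\bigl(J(\pi x)+D_{\pi x}(x-\pi x)\bigr)\in{\cal C}_r .
$$
At $\rho\in\cM$ one has $\tilde J=J$ and $d\tilde J=D_\rho$. Since the rank is constant, $C:=\tilde J^{1/2}$ is smooth and $P(\partial_aC)P=0$. Differentiating $\tilde J=C^2$ we get $PD(X_a)=P(\partial_aC)C$, whence $P\,\partial_aC=PD(X_a)J^{-1/2}$. So the functions $K_i=Cv_i$, where $\{v_i\}$ is an orthonormal basis of ${\cal E}$, satisfy the required identities, but they are defined only on $O$.

Choose a smooth real function $\chi$ equal to $0$ near $\cM$ and to $\pi/2$ outside a compact subset of $O$. Multiply the $K_i$ by $\cos\chi$, and add to the list the Kraus operators of a fixed channel multiplied by $\sin\chi$.
\end{proof}

\begin{proposition}\label{ach}
For every model and every target, $\ \limsup n\,\eps_n\le\max_\cM\kappa$.
\end{proposition}

\begin{proof}
Let $c>\max_\cM\kappa$. Take $D_\rho,\Delta_\rho$ from Proposition \ref{select} and $K_i$ from Lemma \ref{kraus}. Applying $\cQ_n$ entrywise, we obtain operators $\hat K_i\in{\cal E}\otimes M_d^{\otimes n}$. By Lemma \ref{weyl}$(i)$, $S:=\sum_i\hat K_i^\dag\hat K_i=I+O(1/n)$ in norm. For large $n$ set
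\begin{equation}\label{W}
W_i:=\hat K_iS^{-1/2}=\tfrac12\hat K_i(3I-S)+O(n^{-2}).
\end{equation}
Then $\sum_iW_i^\dag W_i=I$. Let $\Lambda_n$ be the processor that applies the Kraus operators $W_i$ and discards the $n$ copies. For $v\in{\cal E}$ write $W_i^v=(\langle v|\otimes{\rm id})(W_i)\in M_d^{\otimes n}$. Then
$$
\langle v,\Lambda_n(\omega)v'\rangle=\sum_i\Tr\bigl(W_i^v\,\omega\,(W_i^{v'})^\dag\bigr).
$$
By (\ref{W}) and Lemma \ref{weyl}$(ii)$, uniformly on $\cM$,
$$
\Lambda_n(\rho^{\otimes n})=J(\rho)+\frac{\Theta_\rho}n+O(n^{-2}),
$$
where $\Theta_\rho$ is continuous and self-adjoint, and $\tau(\Theta_\rho)=0$.

We claim that $P\Theta_\rho P=N_\rho(D_\rho)$. Let $v\in\ker J(\rho)$. The functions $f_i=\langle v,K_i\rangle$ vanish at $\rho$, so Lemma \ref{weyl}$(iii)$ gives
$$
n\,\bigl\|\cQ_n(f_i)(\rho^{1/2})^{\otimes n}\bigr\|_2^2\longrightarrow\sum_{a,b}\Cov_\rho(X_b,X_a)\,\partial_af_i\,\overline{\partial_bf_i}.
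$$
Since $W_i^v=\cQ_n(f_i)+O(1/n)$, the limit is unchanged if $\cQ_n(f_i)$ is replaced by $W_i^v$. Summing over $i$, and using Lemma \ref{kraus} and (\ref{Ncov}), we get $\langle v,\Theta_\rho v\rangle=\langle v,N_\rho(D_\rho)v\rangle$, as claimed.

It remains to replace $\Theta_\rho$ by $\Delta_\rho$. By (\ref{strict}) and compactness, $P(\Delta_\rho-\Theta_\rho)P$ is uniformly positive on $\ker J(\rho)$, while $J(\rho)$ is uniformly positive on its range. By a Schur complement argument, for a large constant $b$ the operator
$$
J'(\rho):=J(\rho)+b^{-1}(\Delta_\rho-\Theta_\rho)
$$
is positive for all $\rho\in\cM$. It is thus a channel, and it is continuous in $\rho$. Let $\Lambda'_n$ be the processor that obtains a uniformly consistent estimate $\hat\rho\in\cM$ by tomography and applies $J'(\hat\rho)$. Then $\Lambda'_n(\rho^{\otimes n})\to J'(\rho)$ uniformly. For $n\ge b$ we may use $\Lambda_n'$ with probability $b/n$ and $\Lambda_n$ otherwise. This realizes
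$$
\Bigl(1-\frac bn\Bigr)\Lambda_n(\rho^{\otimes n})+\frac bn\Lambda'_n(\rho^{\otimes n})=J(\rho)+\frac{\Delta_\rho}n+o(1/n)
$$
uniformly on $\cM$. Hence $\limsup n\eps_n\le c$.
\end{proof}

\begin{remark}
Kraus operators that are functions of one collective observable appear in the qubit protocol of \cite{KM1}. The use of random mixing to cancel a first order coherent error is familiar from gate synthesis \cite{Campbell}.
\end{remark}

\section{A Cram\'er--Rao inequality for processors}\label{lower}

Let $\Pi$ be the support projection of $\rho$, and let $\Pi^\perp=I-\Pi$.

\begin{definition}
A point in the interior of $\cM$ in $\cN$ is {\sl regular} if the rank of $\rho$ and the dimension of $\Pi T_\rho\Pi^\perp$ are constant near it.
\end{definition}

The rank is lower semicontinuous, and so is the second dimension where the rank is locally constant. Hence regular points are dense in $\cM$. Faithful interior points are regular.

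In this section we fix a regular point $\rho_0$ and coordinates $\theta\mapsto\rho_\theta$ on $\cN$ centred at it. All objects are functions of $\theta$, and all estimates are uniform on a small ball. We consider processors $\Lambda_n$, for $n$ in an infinite set, such that $J_n(\theta):=\Lambda_n(\rho_\theta^{\otimes n})$ satisfies
\begin{equation}\label{hyp}
J_n-J=O(n^{-1/2}),\qquad PJ_nP=O(1/n).
\end{equation}

Since the rank is constant, $\Pi^\perp(\partial_j\rho)\Pi^\perp=0$. So there are smooth self-adjoint $L_j$, the symmetric logarithmic derivatives, with $\partial_j\rho=\frac12(L_j\rho+\rho L_j)$. They satisfy $\Tr(\rho L_j)=0$ and $\rho L_j\Pi^\perp=2\Pi(\partial_j\rho)\Pi^\perp$. Put
$$
\omega=\rho^{\otimes n},\qquad \Sigma(Z)=n^{-1/2}\sum_{i=1}^nZ^{(i)},
$$
and call $Z$ {\sl centred} if $\Tr(\rho Z)=0$. For bounded centred $Z_1,\dots,Z_4$ one has $\Tr(\omega\,\Sigma(Z_1)\cdots\Sigma(Z_4))=O(1)$, because the terms in which some copy occurs exactly once vanish.

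\begin{lemma}\label{leak}
Let $Z=A+\sum_jz_jL_j$, where $A=\Pi A\Pi$ is centred, and $A$ and the scalars $z_j$ are bounded. Then
$$
\Tr\bigl(P\,\Lambda_n(\Sigma(Z)\,\omega\,\Sigma(Z)^\dag)\bigr)=O(n^{-1/2}).
$$
\end{lemma}

\begin{proof}
Fix $\theta$, and let $E=\Lambda_n^*(P_\theta)$ and $\Omega=\omega^{1/2}$. Then $0\le E\le(\dim{\cal H})I$, and we have to bound $\|E^{1/2}\Sigma(Z)\Omega\|_2^2$. By the triangle inequality we may treat $A$ and $L_j$ separately.

The matrix $A'=\rho^{-1/2}A\rho^{1/2}$ is centred, and $\Sigma(A)\Omega=\Omega\Sigma(A')$. Hence, by (\ref{hyp}),
$$
\|E^{1/2}\Sigma(A)\Omega\|_2^2\le\|E\Omega\|_2\,\|\Sigma(A')\Sigma(A')^\dag\Omega\|_2=O(n^{-1/2}).
$$

Now let $\theta(s)$ be obtained by adding $s$ to the $j$-th coordinate of $\theta$. Solve $\dot C_s=\frac12L_j(\theta(s))C_s$ with $C_0=\rho_\theta^{1/2}$, so that $C_sC_s^\dag=\rho_{\theta(s)}$. For $\Omega_s=C_s^{\otimes n}$ one has
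$$
\dot\Omega_s=\frac{\sqrt n}2\Sigma(L_j)\Omega_s,\qquad
\|\ddot\Omega_s\|_2=\Bigl\|\frac{\sqrt n}2\Sigma(\partial_jL_j)\Omega_s+\frac n4\Sigma(L_j)^2\Omega_s\Bigr\|_2=O(n).
$$
Moreover $P_\theta-P_{\theta(s)}=O(s)$, so (\ref{hyp}) gives, for small $s\ge0$,
$$
\|E^{1/2}\Omega_s\|_2=\|P_\theta J_n(\theta(s))^{1/2}\|_2=O(n^{-1/2}+s).
$$
By Taylor's formula, $s\|E^{1/2}\dot\Omega_0\|_2=O(n^{-1/2}+s+ns^2)$. The choice $s=n^{-3/4}$ gives $\|E^{1/2}\Sigma(L_j)\Omega\|_2=O(n^{-1/4})$.
\end{proof}

A processor need not be locally unbiased. As in the van Trees inequality \cite{GL}, we deal with this by averaging. Let $w$ be a smooth compactly supported probability density, and set
$$
\E_n[u]:=\int u(n^{-1/4}\theta)\,w(\theta)\,d\theta .
$$
Call a sequence of matrix valued functions {\sl tame} if it has the form
$$
u_n=b_n+n^{-1/2}\sum_j\partial_jr_{n,j},
$$
where $b_n$ and $r_{n,j}$ are smooth and are bounded uniformly in $n$ and $\theta$. Tame sequences are stable under sums, adjoints and multiplication by a fixed smooth function $\varphi$. Integration by parts gives $\E_n[\varphi u_n]=\E_n[\varphi b_n]+O(n^{-1/4})$. Hence
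\begin{equation}\label{tame}
\E_n[\varphi u_n]=\varphi(0)\,\E_n[b_n]+o(1)=\varphi(0)\,\E_n[u_n]+o(1),
\end{equation}
and these averages are bounded.

\begin{proposition}\label{CR}
Assume (\ref{hyp}), and suppose that the model is full or the target is extreme. Then there is an extension $D$ at $\rho_0$ such that, along a subsequence,
$$
\lim\ \E_n[\,nPJ_nP\,]\ \ge\ N_{\rho_0}(D).
$$
\end{proposition}

\begin{proof}
By regularity, the spaces
$$
\cR':=(\Pi M_d\Pi\cap M_d^0)\oplus\Pi T_\rho\Pi^\perp\subset\cR_\rho,\qquad
{\cal V}:=\cR'+T_\rho=\cR'+(\cR')^\dag
$$
form smooth vector bundles near $\theta=0$. For faithful states both are equal to $M_d^0$. The elements of $\cR'$ are exactly the matrices $\rho Z$ with $Z$ as in Lemma \ref{leak}. By the Gram--Schmidt procedure we choose $Z_\alpha$ of that form, with smooth $A$ and $z_j$, such that $Y_\alpha=\rho Z_\alpha$ is an orthonormal frame of $\cR'$.

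For $Y\in M_d^0$ define
$$
D_n(Y):=\Lambda_n\Bigl(\sum_{i=1}^n\rho^{\otimes(i-1)}\otimes Y\otimes\rho^{\otimes(n-i)}\Bigr),\qquad
G_{\alpha\beta}:=\Lambda_n\bigl(\Sigma(Z_\alpha)^\dag\omega\,\Sigma(Z_\beta)\bigr).
$$
One has $D_n(Y^\dag)=D_n(Y)^\dag$, $\tau(D_n(Y))=0$ and $\tau(G_{\alpha\beta})=\delta_{\alpha\beta}I$. Moreover $D_n(Y_\beta)=\sqrt n\,\Lambda_n(\omega\Sigma(Z_\beta))$. As in the usual proof of monotonicity of the RLD metric, complete positivity gives
\begin{equation}\label{gram}
\begin{pmatrix}
nPJ_nP & \bigl(PD_n(Y_\beta)\bigr)_\beta\\[3pt]
\bigl(D_n(Y_\alpha)^\dag P\bigr)_\alpha & (G_{\alpha\beta})_{\alpha,\beta}
\end{pmatrix}\ge0 .
\end{equation}
The trace of this matrix is bounded, so all its entries are bounded. By (\ref{hyp}), the sequence
\begin{equation}\label{tangent}
D_n(\partial_j\rho)=\partial_jJ+\partial_j(J_n-J)
\end{equation}
is tame, and its average tends to $\partial_jJ(0)$. We claim that
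\begin{itemize}
\item[$(a)$] $D_n(Y)$ is tame for every smooth section $Y$ of ${\cal V}$;
\item[$(b)$] $\E_n[G_{\alpha\beta}]\to\delta_{\alpha\beta}J(0)$.
\end{itemize}

Suppose first that the target is extreme. By Theorem \ref{choi}, the map $Z\mapsto(PZ,ZP,\tau(Z))$ has a left inverse that is smooth in $\theta$. A smooth section $Y$ of ${\cal V}$ is a smooth combination of the $Y_\alpha$ and the $\partial_j\rho$. So $PD_n(Y)$ is tame, by (\ref{gram}) and (\ref{tangent}). Since ${\cal V}={\cal V}^\dag$, also $D_n(Y)P=(PD_n(Y^\dag))^\dag$ is tame. Applying the left inverse we get $(a)$. Next, Lemma \ref{leak} with $Z=Z_\alpha^\dag$ gives $PG_{\alpha\alpha}P\to0$. The matrix $(G_{\alpha\beta})$ is positive and bounded, so $PG_{\alpha\beta}\to0$ and $G_{\alpha\beta}P\to0$. Applying the left inverse we get $G_{\alpha\beta}-\delta_{\alpha\beta}J\to0$ uniformly, which implies $(b)$.

Suppose now that the model is full, and use affine coordinates. Then ${\cal V}=T_\rho$, and $(a)$ follows from (\ref{tangent}). The matrix $Y_{\alpha\beta}=Z_\alpha^\dag\rho Z_\beta-\delta_{\alpha\beta}\rho$ is traceless. Separating the terms of $G_{\alpha\beta}$ in which $Z_\alpha^\dag$ and $Z_\beta$ act on the same copy, we find
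$$
G_{\alpha\beta}=\delta_{\alpha\beta}J_n+\frac1n\,dJ_n(Y_{\alpha\beta})+\frac1n\,d^2J_n(Y_\alpha^\dag,Y_\beta),
$$
where the differentials are extended by complex linearity in each argument. Since $J_n$ is bounded, at most two integrations by parts show that the last two terms have average $O(n^{-1/2})$. This gives $(b)$.

Pass to a subsequence along which the averages of $nPJ_nP$, and of $D_n(Y)$ for $Y$ in a frame of ${\cal V}$, converge. By $(a)$ and (\ref{tame}), the formula
$$
D(Y(0)):=\lim\E_n[D_n(Y)]
$$
defines a linear map on the fibre of ${\cal V}$ at $0$. It preserves adjoints, satisfies $\tau\circ D=0$, and agrees with $dJ$ on $T_{\rho_0}$. From now on everything outside the averages is evaluated at $\theta=0$. Averaging (\ref{gram}) and using $(b)$, we obtain
$$
\begin{pmatrix}
\lim\E_n[nPJ_nP] & \bigl(PD(Y_\beta)\bigr)_\beta\\[3pt]
\bigl(D(Y_\alpha)^\dag P\bigr)_\alpha & (\delta_{\alpha\beta}J)_{\alpha,\beta}
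\end{pmatrix}\ge0 .
$$
Positivity forces $PD(Y_\beta)P=0$, so that $D({\cal V})\subset{\cal T}_J$. Taking the Schur complement,
\begin{equation}\label{schur}
\lim\E_n[nPJ_nP]\ge\sum_\alpha PD(Y_\alpha)J^{-1}D(Y_\alpha)^\dag P .
\end{equation}

Finally, let ${\cal W}$ be the orthogonal complement of $\cR'$ in $\cR_{\rho_0}$. The spaces $\Pi M_d\Pi$ and $\Pi M_d\Pi^\perp$ are orthogonal, so ${\cal W}$ is the complement of $\Pi T_{\rho_0}\Pi^\perp$ in $\Pi M_d\Pi^\perp$. Thus the sum ${\cal V}+{\cal W}+{\cal W}^\dag$ is direct. Extend $D$ by zero on a complement of ${\cal V}$ in $M_d^0$ which contains ${\cal W}$ and is closed under adjoints. The result is an extension at $\rho_0$, and the right side of (\ref{schur}) equals $N_{\rho_0}(D)$.
\end{proof}

\section{The main result}\label{main}

When the target is a pure state $J(\rho)=|\psi_\rho\rangle\langle\psi_\rho|$, we also consider the minimax infidelity
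$$
\delta_n:=\inf_\Lambda\max_{\rho\in\cM}\bigl(1-\langle\psi_\rho,\Lambda(\rho^{\otimes n})\psi_\rho\rangle\bigr)\le\eps_n .
$$

\begin{theorem}\label{thm}
Suppose that the model is full or the target is extreme. Then
\begin{equation}\label{sandwich}
\sup_{\rho\ {\rm regular}}\kappa(\rho)\le\liminf_{n\to\infty} n\,\eps_n\le\limsup_{n\to\infty} n\,\eps_n\le\max_{\rho\in\cM}\kappa(\rho).
\end{equation}
Moreover
$$
\lim_{n\to\infty}n\,\eps_n=\max_{\rho\in\cM}\kappa(\rho)
$$
in each of the following cases:
\begin{itemize}
\item[$(i)$] the model is full;
\item[$(ii)$] the target is extreme, and $\cM$ consists of faithful states or is the set of all pure states;
\item[$(iii)$] the target is extreme and the problem is homogeneous.
\end{itemize}
For pure target states, the same statements hold with $\delta_n$ in place of $\eps_n$.
\end{theorem}

\begin{proof}
The upper bounds follow from Proposition \ref{ach}. Let $\rho_0$ be regular and let $c>\liminf n\eps_n$. For infinitely many $n$ there are processors such that $\Delta_n:=n(J_n-J)$ satisfies $\frac12\|\Delta_n\|_\diamond\le c$ on $\cM$. In particular (\ref{hyp}) holds. Take the subsequence and the extension $D$ of Proposition \ref{CR}, and refine the subsequence so that $\E_n[\Delta_n]$ converges to some $\Delta$. Then $\Delta=\Delta^\dag$, $\tau(\Delta)=0$ and $\frac12\|\Delta\|_\diamond\le c$, while
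$$
P\Delta P=\lim\E_n[nPJ_nP]\ge N_{\rho_0}(D).
$$
Hence $\kappa(\rho_0)\le c$, which proves (\ref{sandwich}).

For a pure target the infidelity is $\Tr(PJ_n)$, and $\nu_J(N)=\Tr N$ by Proposition \ref{nu}. The bound $\Tr(PJ_n)\le c/n$ implies (\ref{hyp}). Taking the trace in Proposition \ref{CR} we get $\kappa(\rho_0)\le c$ again.

In cases $(i)$--$(iii)$, $\kappa$ is continuous by Proposition \ref{cont}. Since regular points are dense, the two ends of (\ref{sandwich}) coincide.
\end{proof}

\begin{remark}
For a target that is not extreme on a model that is not full, we have proved only the upper bound of Proposition \ref{ach}. We do not claim that it is sharp there.
\end{remark}

\section{Pure targets and the distillation of coherence}\label{pure}

\begin{proposition}\label{purek}
Let $J=|\psi\rangle\langle\psi|$, and let $\{Y_\alpha\}$ be an orthonormal basis of $T_\rho\cap\cR_\rho$. Then
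\begin{equation}\label{purekappa}
\kappa(\rho)=\sum_\alpha\|dJ_\rho(Y_\alpha)\psi\|^2 .
\end{equation}
If $\rho$ is faithful, this is $\Tr(F^{-1}Q)$, with $F$ and $Q$ as in (\ref{FQ}).
\end{proposition}

\begin{proof}
The extensions are the maps $D(Y)=|b(Y)\rangle\langle\psi|+|\psi\rangle\langle b(Y^\dag)|$, where $b:M_d^0\to\psi^\perp$ is any complex linear map with $b(Y)=dJ_\rho(Y)\psi$ on $T_\rho$. The number $\nu_J(N_\rho(D))=\Tr N_\rho(D)$ is the squared Hilbert--Schmidt norm of the restriction of $b$ to $\cR_\rho$. On $T_\rho\cap\cR_\rho$ the map $b$ is prescribed. The orthogonal complement of this space in $\cR_\rho$ meets $T_\rho$ only at $0$, so we may take $b=0$ on it. This proves (\ref{purekappa}).

For faithful $\rho$ one has $T_\rho\subset\cR_\rho$. The matrices $F$ and $Q$ are the Gram matrices of the vectors $\partial_j\rho$ and $b(\partial_j\rho)=P\partial_j\psi$, and the last assertion follows.
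\end{proof}

\begin{theorem}\label{group}
Let a compact Lie group act unitarily on ${\mathbb C}^d$ and on ${\cal K}$. Let $\rho\in{\cal S}_d$, let $\psi\in{\cal K}$ be a unit vector, and let $\delta_n$ be the least value of $1-\langle\psi,\Lambda(\rho^{\otimes n})\psi\rangle$ over covariant channels $\Lambda$.

If the stabilizer of $\rho$ fixes $|\psi\rangle\langle\psi|$, then $n\delta_n$ converges to (\ref{purekappa}), computed on the orbit of $\rho$. Otherwise $\inf_n\delta_n>0$.
\end{theorem}

\begin{proof}
In the first case $g\cdot\rho\mapsto g\cdot|\psi\rangle\langle\psi|$ is a well defined smooth target on the orbit. A covariant channel has constant infidelity on the orbit, and averaging any channel over the group does not increase its worst infidelity. So $\delta_n$ is the minimax infidelity, and Theorem \ref{thm}$(iii)$ applies.

In the second case, all outputs of covariant channels lie in the closed set of states fixed by the stabilizer of $\rho$. This set does not contain $|\psi\rangle\langle\psi|$.
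\end{proof}

For Hamiltonians $H$ and $H'$, covariance under time translations is the same as covariance under the compact group obtained as the closure of $\{(e^{-itH},e^{-itH'})\}$. So Theorem \ref{group} covers all finite dimensional clocks. The purity of coherence \cite{Marvian} is
$$
{\rm P}_H(\rho)=\Tr(\rho^2H\rho^{-1}H)-\Tr(\rho H^2)
$$
if $[\Pi,H]=0$, and ${\rm P}_H(\rho)=+\infty$ otherwise.

\begin{corollary}\label{clock}
Suppose that $e^{-itH}\rho\, e^{itH}$ has least period $t_0>0$, and that $e^{-it_0H'}$ fixes $\psi$ up to a phase. Then
$$
\lim_{n\to\infty}n\,\delta_n=\frac{\Var_\psi(H')}{{\rm P}_H(\rho)} .
$$
\end{corollary}

\begin{proof}
The joint orbit of $\rho$ and $|\psi\rangle\langle\psi|$ is a circle that projects bijectively onto the orbit of $\rho$. So the condition on the stabilizer holds, and $T_\rho$ is spanned by $\dot\rho=i[\rho,H]$. One has $\dot\rho\in\cR_\rho$ if and only if $[\Pi,H]=0$, and in that case $\langle\dot\rho,\dot\rho\rangle_\rho={\rm P}_H(\rho)$. Finally $\|dJ(\dot\rho)\psi\|^2=\Var_\psi(H')$.
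\end{proof}

\begin{remark}
The inequality $\ge$ in Corollary \ref{clock} is due to Marvian (see \cite{Marvian} and Theorem 11 in \cite{KM1}). The equality for qubits is the main result of \cite{KM1}.
\end{remark}

\begin{example}
Periodicity cannot be dropped. Let $\rho_1$ be a faithful qubit state and $\psi_1$ a pure qubit state, neither commuting with $\sigma_z$. Put $p={\rm P}_{\sigma_z}(\rho_1)$ and $v=\Var_{\psi_1}(\sigma_z)$. Take
$$
\rho=\rho_1^{\otimes k},\qquad \psi=\psi_1^{\otimes k},\qquad H=H'=\sum_{j=1}^ka_j\sigma_z^{(j)},
$$
with rationally independent $a_j$. The group is a $k$-torus, with $F=pI_k$ and $Q=vI_k$. Hence $n\delta_n\to kv/p$, whereas $\Var_\psi(H')/{\rm P}_H(\rho)=v/p$.
\end{example}

\begin{example}
Let $\cM$ be the unitary orbit of ${\rm diag}(\lambda_1,\dots,\lambda_d)$, and let the target be the eigenvector of a simple eigenvalue $\lambda_k$. In terms of matrix units, the nonzero $\sqrt{\lambda_i}\,e_{ij}$ with $\lambda_i\ne\lambda_j$ form an orthonormal basis of $T_\rho\cap\cR_\rho$. First order perturbation theory gives
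$$
\kappa=\sum_{i\ne k}\frac{\lambda_i}{(\lambda_k-\lambda_i)^2}.
$$
This is the known constant of purity amplification \cite{CEM,LFIC,LTHC2}. For qubits, its relation with the complex RLD matrix was found in \cite{KM2}.
\end{example}

\section{Unitary targets and density matrix exponentiation}\label{dme}

\begin{proposition}\label{unit}
Let $J(\rho)$ be the conjugation by a unitary $U=U(\rho)$ depending smoothly on $\rho$, and let $\{Y_\alpha\}$ be an orthonormal basis of $\cR_\rho$. Then
$$
\kappa(\rho)=\inf_h\max_\sigma\sum_\alpha\Var_\sigma(h(Y_\alpha)),
$$
where $h:M_d^0\to B({\cal H})$ runs over the linear maps that preserve adjoints and agree with $iU^\dag dU$ on $T_\rho$.
\end{proposition}

\begin{proof}
The manifold ${\cal C}_1$ consists of the unitary channels. So the extensions are the maps
$$
D(Y)=|-iUh(Y)\rangle\langle U|+|U\rangle\langle-iUh(Y^\dag)| .
$$
Since $\langle U,J^{-1}U\rangle=1$, we have $N_\rho(D)=\sum_\alpha P|Uh(Y_\alpha)\rangle\langle Uh(Y_\alpha)|P$. Now apply Proposition \ref{nu} with $\ran J={\mathbb C}U$.
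\end{proof}

\begin{remark}
Unlike the map $b$ of Proposition \ref{purek}, $h$ must preserve adjoints, and this changes the relevant Fisher information. Consider a faithful one-parameter model with symmetric logarithmic derivative $L$, and let $F_S=\Tr(\rho L^2)$. Let $\ell$ be the difference between the extreme eigenvalues of $H=iU^\dag\dot U$. Then
$$
\kappa=\frac{\ell^2}{4F_S}.
$$
Indeed, the choice $h(Y)=\Tr(LY)H/F_S$ gives $\le$. Conversely, let $\sigma$ be the uniform mixture of two extreme eigenvectors $u_\pm$ of $H$. For any $h$ there is a self-adjoint $X$ with $\langle u_+,h(Y)u_+\rangle-\langle u_-,h(Y)u_-\rangle=\Tr(XY)$. By Lemma \ref{dual} the sum of variances is at least $\frac14\Var_\rho(X)$, and $\ell^2=\Tr(X\dot\rho)^2\le F_S\Var_\rho(X)$. The role of $F_S$ in implementing unitaries under a conservation law was found by Tajima, Shiraishi and Saito \cite{TSS}.
\end{remark}

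From now on $d\ge2$, $t>0$, $\cM={\cal S}_d$ and $U(\rho)=e^{-it\rho}$. Set
$$
\gamma(x):=1-\Bigl(\frac{\sin(tx/2)}{tx/2}\Bigr)^2=\int_{-1}^1(1-|v|)(1-\cos txv)\,dv .
$$
For probability vectors $\lambda,s\in{\mathbb R}^d$ put $p=\sum_j\lambda_j^2$, $m=\sum_js_j\lambda_j$ and
$$
B:=\sum_j\lambda_js_j^2+\sum_js_j\lambda_j^2-m^2,\qquad
\Gamma(\lambda,s):=B+\sum_{i,j}\lambda_is_j\,\gamma(\lambda_i-\lambda_j).
$$
By Jensen's inequality each of the two sums in $B$ is at least $m^2$, so
\begin{equation}\label{B}
B\ge\sum_j\lambda_js_j^2,\qquad B\ge\sum_js_j\lambda_j^2 .
\end{equation}

\begin{theorem}\label{dmethm}
For density matrix exponentiation one has
$$
\lim_{n\to\infty}n\,\eps_n=c_d(t):=t^2\Bigl(1-\min_{\lambda,s}\Gamma(\lambda,s)\Bigr).
$$
Equivalently, the least number of copies giving error $\eps$ is $(1+o(1))\,c_d(t)/\eps$ as $\eps\to0$. Furthermore:
\begin{itemize}
\item[$(i)$] $(1-d^{-2})t^2\le c_d(t)<t^2$ for all $t>0$;
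\item[$(ii)$] $c_d(t)=(1-d^{-2})t^2$ for $t\ge6$;
\item[$(iii)$] $c_d(t)=4(d-1)^2\sin^2\frac t{2(d-1)}$ for $t\le\frac9{10}$.
\end{itemize}
\end{theorem}

\begin{proof}
The model is full, and the only choice in Proposition \ref{unit} is
$$
h(Y)=\int_0^te^{iu\rho}Ye^{-iu\rho}\,du ,
$$
which we regard as defined on all of $M_d$. Let $\rho={\rm diag}(\lambda)$. Then $h(e_{ij})$ is a multiple of $e_{ij}$, and the factor has squared modulus $t^2(1-\gamma(\lambda_i-\lambda_j))$. The nonzero $\sqrt{\lambda_i}\,e_{ij}$ form an orthonormal basis of $\rho M_d$. In this space $\cR_\rho$ is the orthogonal complement of the unit vector $\rho$, and $h(\rho)=t\rho$. Therefore
$$
\sum_\alpha\Var_\sigma(h(Y_\alpha))=t^2\Bigl[\sum_{i,j}\lambda_i\bigl(1-\gamma(\lambda_i-\lambda_j)\bigr)\bigl(\sigma_{jj}-|\sigma_{ji}|^2\bigr)-\Var_\sigma(\rho)\Bigr].
$$
Deleting the off-diagonal entries of $\sigma$ does not decrease this expression. For $\sigma={\rm diag}(s)$ it equals $t^2(1-\Gamma(\lambda,s))$. The formula for the limit now follows from Theorem \ref{thm}$(i)$.

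$(i)$ For uniform $\lambda$ and $s$ one has $\Gamma=d^{-2}$. If $\Gamma(\lambda,s)=0$, then $\lambda$ and $s$ have disjoint supports, by (\ref{B}). Choosing $i,j$ with $\lambda_is_j>0$ we get $\Gamma\ge\lambda_is_j\gamma(\lambda_i)>0$, a contradiction.

$(ii)$ Expanding the squares, one checks that
$$
B+\sum_{i,j}\lambda_is_j(\lambda_i-\lambda_j)^2=p^2+\sum_j\lambda_j(\lambda_j+s_j-p-m)^2 .
$$
Hence
$$
\Gamma\ge p^2-\max_{i,j}\bigl[(\lambda_i-\lambda_j)^2-\gamma(\lambda_i-\lambda_j)\bigr].
$$
We use the inequality $\sin^2y\le y^2/(1+y^2/3)$. It is trivial for $y^2\ge3/2$, and for smaller $y$ it follows from $\sin^2y\le y^2-y^4/3+2y^6/45$. For $t\ge6$ it gives $\gamma(x)\ge3x^2/(1+3x^2)$. So $x^2-\gamma(x)$ is at most $0$ for $x^2\le2/3$, and at most $1/4$ for $x^2\le1$.

If $(\lambda_i-\lambda_j)^2\le2/3$ for all $i,j$, then $\Gamma\ge p^2\ge d^{-2}$. Otherwise $p>2/3$, and even $p>5/6$ when $d=2$. In both cases $\Gamma\ge p^2-1/4>d^{-2}$.

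$(iii)$ Let $q=1/(d-1)$. For $\lambda=(q,\dots,q,0)$ and $s=(0,\dots,0,1)$ one has $\Gamma=\gamma(q)$, which gives the stated value. We show that $\Gamma\ge\gamma(q)$ always.

Assume that $\mu=\lambda_d$ is the least entry of $\lambda$. By (\ref{B}), $B\ge\mu/d$. Since $dq=1+q$,
$$
q-p=q^2-\sum_j(q-\lambda_j)^2\le2q\mu-\sum_{j<d}(q-\lambda_j)^2 .
$$
Moreover
$$
q\lambda_js_j\le s_j\lambda_j^2+\tfrac14\lambda_js_j^2+\lambda_j(q-\lambda_j)_+^2 .
$$
We bound the last term by $q(q-\lambda_j)^2$ for $j<d$, and by $\mu q^2$ for $j=d$. Summing over $j$, and using (\ref{B}) and $dq^2\le2$, we get
$$
q(q-p+m)\le\tfrac54B+3q^2\mu\le\tfrac{29}4B .
$$
The integral formula for $\gamma$ shows that $0\le\gamma''\le t^2/6$ on $[-1,1]$. Hence $\gamma$ is convex there, and $0\le\gamma'(q)\le t^2q/6$. By Jensen's inequality,
$$
\Gamma\ge B+\gamma(p-m)\ge B+\gamma(q)-\gamma'(q)(q-p+m)\ge\gamma(q)+\Bigl(1-\frac{29t^2}{24}\Bigr)B\ge\gamma(q).
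$$
\end{proof}

\begin{remark}
Let $\rho$ be pure, and let the input be a pure state orthogonal to it. The protocol of \cite{LMR}, which applies $n$ partial swaps of angle $t/n$, then has error $1-\cos^{2n}(t/n)\sim t^2/n$. By $(i)$, it is never asymptotically optimal, although the relative loss vanishes as $d\to\infty$. By $(ii)$, for qubits and $t\ge6$ an optimal processor saves asymptotically one quarter of the copies.
\end{remark}

\begin{remark}
If $\rho$ is known to be pure, then $\cR_\rho\subset T_\rho$, and the above computation applies with $\lambda=(1,0,\dots,0)$. It gives $\Gamma=s_1+(1-s_1)\gamma(1)$. By Theorem \ref{thm}$(ii)$, $n\eps_n\to4\sin^2(t/2)$ for every $t$. Optimal processors for reflections, that is for $t=\pi$, were found by Schoute {\sl et al.} \cite{Schoute}.
\end{remark}

\end{document}
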